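# A short proof of the classification of chromatic thresholds for pairs of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Liu, Wu and Xue determined the two-colour chromatic threshold of every pair of 3-chromatic graphs. We give a short, self-contained proof of their full classification. It uses neither Szemerédi's regularity lemma, nor the Borsuk–Ulam theorem, nor any earlier result on chromatic thresholds. All five upper bounds come from one inequality for the degrees of the two ends of a well-chosen edge. The proof also gives a doubly exponential bound on the chromatic number above the threshold.

## 1. Introduction

A *coloured graph* is a graph $G$ whose edges are red or blue. Its two colour classes are $G_r$ and $G_b$. It is *$(H_1,H_2)$-free* if $H_1\not\subseteq G_r$ and $H_2\not\subseteq G_b$. The *chromatic threshold* $\delta_\chi(H_1,H_2)$ is the infimum of those $d$ for which the $(H_1,H_2)$-free coloured graphs $G$ with minimum degree at least $d|G|$ have bounded chromatic number. The ordinary threshold $\delta_\chi(H)$ is defined in the same way for $H$-free graphs.

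### The theorem

The *sides* of a tree are the two classes of its bipartition. Suppose that $F\subseteq V(H)$ induces a forest. A vertex outside $F$ is *one-sided* if it is not adjacent to both ends of any odd path in $H[F]$. Equivalently, it has neighbours on at most one side of each component. A set is one-sided if all its vertices are. Parts of partitions may be empty.

A *forest partition* $(F,S)$ of $H$ is a partition of $V(H)$ in which $F$ induces a forest and $S$ is independent. Put

- $f(H)=2$ if $H$ has a forest partition with $S$ one-sided (that is, $H$ is *near-acyclic*);
- $f(H)=1$ if $H$ has a forest partition, but none of this kind;
- $f(H)=0$ otherwise.

A *pentagonal partition* $(F,S_1,S_2,S_3,S_4)$ of $H$ is a partition of $V(H)$ in which $F$ induces a forest and every edge not inside $F$ joins two cyclically consecutive parts. Each of the following properties implies the preceding one:

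- $H\hookrightarrow\mathcal Z_0$: $H$ has a pentagonal partition;
- $H\hookrightarrow\mathcal Z_1$: it has one with $S_1$ one-sided;
- $H\hookrightarrow\mathcal Z_2$: it has one with $S_1$ and $S_4$ one-sided;
- $H\hookrightarrow\mathcal C_5$: it has one with $F$ independent.

The *embeddability* $\operatorname{emb}(H)\in\{0,\dots,4\}$ is the number of these properties that $H$ has. Section 2 checks that this agrees with the definition in [4].

**Theorem 1 (Gao, Liu, Wu and Xue [4]).** *Let $H_1,H_2$ be 3-chromatic graphs with $\operatorname{emb}(H_1)\le\operatorname{emb}(H_2)$, and let $\eta=\max\{\delta_\chi(H_1),\delta_\chi(H_2)\}$.*

*(a) If $\operatorname{emb}(H_1)\le2$ and $\operatorname{emb}(H_2)\le 3$, then $\delta_\chi(H_1,H_2)$ is $4/5$, $7/9$ or $3/4$ according as $\operatorname{emb}(H_1)$ is $0$, $1$ or $2$.*

*(b) Otherwise, that is, if both embeddabilities are $3$ or $\operatorname{emb}(H_2)=4$, it is $3/4$, $5/7$ or $2/3$ according as $\eta$ is $1/2$, $1/3$ or $0$. No other value of $\eta$ occurs.*

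### Previous work

Allen, Böttcher, Griffiths, Kohayakawa and Morris [1] determined $\delta_\chi(H)$ for every $H$, building on work of Łuczak and Thomassé [7]. Gishboliner and Wei [5] recently reproved the characterisation of threshold zero and extended it to hypergraphs.

To our knowledge, the only previous proof of Theorem 1 is that of [4]. Its upper bound uses the multicolour regularity lemma and imports an embedding lemma for Zykov graphs, which rests on the paired VC-dimension argument of [1]. It extends that lemma by a repartitioning argument and a random-permutation argument, and then analyses the reduced graph in eight cases. Its lower bound uses six constructions, three of which rest on the Borsuk–Ulam theorem. It also uses the one-colour classification from [1].

### What is new

The contribution of this paper is the proof.

1. **One inequality replaces the eight cases.** For a suitable red edge $xy$, we bound $\deg x+\deg y$ by the sizes of two sets. Up to a small error, each has size at most $2$, $3$ or $4$ times the maximum number of non-neighbours of a vertex. This explains why every threshold has the form $t/(t+2)$ (Section 3).
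2. **One lemma replaces the Zykov machinery.** Lemma 6 finds an edge that can be "cloned" into a forest, with prescribed target sets for the neighbours of the forest. It is proved from scratch by one extremal choice and a greedy embedding (Section 4).
3. **The lower bounds need no topology.** We keep the templates of [4], but use shift graphs as the high-chromatic part (Section 6). Shift graphs are used in [5] to show that certain thresholds are positive. Here they give the sharp values.

The same argument gives the one-colour classification for 3-chromatic graphs, so we do not assume it. Beyond elementary counting and probability, we use only Ramsey's theorem and the spectral theorem for symmetric matrices. At distance $\gamma$ above the threshold we obtain $\chi(G)\le\exp\exp((2/\gamma)^K)$ with $K=K(H_1,H_2)$, whereas the regularity method gives a tower-type bound.

## 2. A reformulation

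In [4], $H\hookrightarrow\mathcal C_5$ means that $H$ is a subgraph of a blow-up of $C_5$, which is plainly our condition. The relation $H\hookrightarrow \mathcal Z_i$ means there that $H$ is a subgraph of one of the following graphs.

For $\mathcal Z_0$, take a large blow-up of $C_5$ and place $m$ disjoint copies of every $k$-vertex tree in one class. For $\mathcal Z_1$, respectively $\mathcal Z_2$, replace the complete join of this class to one, respectively each, neighbouring class as follows: for every choice of one side from each tree, $m$ vertices of the neighbouring class are joined to exactly the chosen sides.

These graphs have the partitions that we require, and having such a partition passes to subgraphs. Conversely, given such a partition of $H$, take $k=m=|H|$. Put each component of $H[F]$ in its own tree, and map every other vertex to an unused vertex of the corresponding class, with a suitable choice of sides where needed. So the definitions agree.

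For an ordered pair of 3-chromatic graphs, define

$$
t(H_1,H_2)=\begin{cases}8-\operatorname{emb}(H_1)&\text{if }\operatorname{emb}(H_1)\le2\text{ and }\operatorname{emb}(H_2)\le3,\\ 6-f(H_1)&\text{otherwise.}\end{cases}
$$

**Theorem 2.** *Let $t=t(H_1,H_2)$. Among $(H_1,H_2)$-free coloured graphs $G$ with minimum degree at least $d|G|$, the red chromatic number $\chi(G_r)$ is bounded if $d>t/(t+2)$ and unbounded if $d<t/(t+2)$. For graphs with only red edges, the same holds with $t=2-f(H_1)$.*

We will often use the product colouring bound

$$
\chi(\Gamma_1\cup\Gamma_2)\le\chi(\Gamma_1)\chi(\Gamma_2).\tag{1}
$$

*Proof of Theorem 1 from Theorem 2.* The last sentence of Theorem 2 gives $\delta_\chi(H)=1/2,\,1/3,\,0$ for $f(H)=0,\,1,\,2$. Applying the first part to both colours and using (1), we get $\delta_\chi(H_1,H_2)=t^*/(t^*+2)$, where

$$t^*=\max\{t(H_1,H_2),\,t(H_2,H_1)\}.$$

In case (a), $t(H_2,H_1)$ is either $8-\operatorname{emb}(H_2)$ or at most $6$, so $t^*=8-\operatorname{emb}(H_1)$. In case (b), $t^*=6-\min\{f(H_1),f(H_2)\}$. These give the stated values. ∎

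## 3. The upper bound

In Sections 3–5, fix $h\ge\max\{|H_1|,|H_2|\}$ and $0<\varepsilon<1/2$. *Bounded* and *large* are meant in terms of $h$ and $\varepsilon$ only. Host graphs have vertex set $V$ with $|V|=n$, and $\mu(X)=|X|/n$.

In a graph on $V$:

- a set is *sparse* if it contains at most $\varepsilon^2n^2$ ordered pairs of adjacent vertices;
- two sets $A,A'$ are *linked* if there are more than $\varepsilon^4n^4$ walks $zuvz'$ with $z\in A$ and $z'\in A'$.

In a coloured graph we say red-sparse, blue-linked, and so on. A vertex $v$ is *ordinary* if its red neighbourhood $N_r(v)$ is red-sparse and its blue neighbourhood $N_b(v)$ is blue-sparse.

The forbidden graphs enter only through the next statement, which is proved in Section 5.

**Proposition 3.** *Let $G$ be an $(H_1,H_2)$-free coloured graph with $\chi(G_r)$ sufficiently large. Then all but at most $\varepsilon n$ vertices are ordinary, and there is a red edge $xy$ for which the sets*

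$$R=N_r(x)\cup N_r(y),\qquad I=N_r(x)\cap N_r(y),\qquad B=N_b(x)\cup N_b(y)$$

*have the following properties.*

- **(P1)** *$R$ is red-sparse and $B$ is blue-sparse.*
- **(P2)** *If $f(H_1)\ge1$ then $\mu(I)\le\varepsilon$. If $f(H_1)=2$ then $\mu(R)\le\varepsilon$.*
- **(P3)** *If $\operatorname{emb}(H_1)$ is $1$, $2$ or at least $3$, then the pair $(I,I)$, $(R,I)$ or $(R,R)$, respectively, is not red-linked.*
- **(P4)** *If $\operatorname{emb}(H_2)=4$, then $(B,B)$ is not blue-linked.*

We combine this with three consequences of the minimum degree. The first two, and the last count in the proof of the third, have counterparts for the reduced graph in [4].

**Lemma 4.** *Let $G$ be a coloured graph with minimum degree at least $(1-a)n$ in which all but at most $\varepsilon n$ vertices are ordinary. Let $R$ be any red-sparse set and $B$ any blue-sparse set. Then:*

*(i) $\mu(R\cap B)\le a+2\varepsilon$.*

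*(ii) $\mu(R),\mu(B)\le2a+3\varepsilon$.*

*(iii) If $\mu(R\cup B)>3a+7\varepsilon$, then every $A\subseteq R$ with $\mu(A)>3\varepsilon$ is red-linked to $R$. In particular, $R$ is red-linked to itself.*

*Proof.* Every vertex has at most $an$ non-neighbours, counting itself. At most $\varepsilon n$ vertices of $R$ have more than $\varepsilon n$ red neighbours in $R$. Remove these and all non-ordinary vertices from $R$ to obtain $R^*$. Define $B^*$ in the same way using blue edges. Then $\mu(R\setminus R^*),\mu(B\setminus B^*)\le2\varepsilon$.

(i) We may assume $\mu(R\cap B)>2\varepsilon$. Then some vertex has at most $\varepsilon n$ neighbours of each colour in $R\cap B$, and the bound follows.

(ii) We may assume there is a vertex $v\in R^*$. In $R$ it has at most $an$ non-neighbours and at most $\varepsilon n$ red neighbours. By (i), applied to $R$ and $N_b(v)$, it has at most $(a+2\varepsilon)n$ blue neighbours there. The argument for $B$ is symmetric.

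(iii) Every vertex has more than $(2a+7\varepsilon)n$ neighbours in $R\cup B$, and (ii) gives $\mu(R),\mu(B)>a+4\varepsilon$.

- A vertex $z\in R^*$ has at most $(2a+3\varepsilon)n$ blue neighbours in all, by (ii), and at most $\varepsilon n$ red neighbours in $R$. So it has more than $3\varepsilon n$ red neighbours in $B$.
- A vertex $u\in B^*$ has more than $4\varepsilon n$ neighbours in $B$. More than $3\varepsilon n$ of them are red neighbours.
- A vertex $v\in B^*$ has, by (i), at most $(a+2\varepsilon)n$ blue neighbours in $R$ and at most $(a+2\varepsilon)n$ red neighbours in $B$. It has at most $\varepsilon n$ blue neighbours in $B$. So it has more than $2\varepsilon n$ red neighbours in $R$.

We can therefore build a red walk $zuvz'$ with $z\in A\cap R^*$, $u,v\in B^*$ and $z'\in R$, with more than $\varepsilon n$ choices at each of the four steps. ∎

*Proof of the upper bound in Theorem 2.* Write $d=1-a=t/(t+2)+\gamma$, where we may assume $0<\gamma\le1$, and take $\varepsilon=\gamma/8$. Suppose that $\chi(G_r)$ is large, and take $x,y,R,I,B$ from Proposition 3. Put

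$$p=\mu(R\cup B),\qquad q=\mu(I\cup B)\le p.$$

Every neighbour of $x$ or $y$ lies in $R\cup B$, and every common neighbour lies in $I\cup B$. Hence

$$
2(1-a)\le\frac{\deg x+\deg y}{n}\le p+q.\tag{2}
$$

By (P1), Lemma 4 applies. It gives the following bounds, each with an additive error of at most $7\varepsilon$.

| Hypothesis | Bound | Reason |
|---|---|---|
| none | $p\le4a$ | (ii) |
| $\operatorname{emb}(H_1)=1$ | $q\le3a$ | (P3), and (iii) for $I$ and $B$ |
| $\operatorname{emb}(H_1)=2$ | $p\le3a$ or $q\le2a$ | (P3), (iii) with $A=I$, and (ii) |
| $\operatorname{emb}(H_1)\ge3$ | $p\le3a$ | (P3) and (iii) |
| $\operatorname{emb}(H_2)=4$ | $p\le3a$ | (P4), and (iii) with the colours exchanged |
| $f(H_1)\ge1$ | $q\le2a$ | (P2) and (ii) |
| $f(H_1)=2$ | $p\le2a$ | (P2) and (ii) |

Since $q\le p$, we obtain

$$p+q\le ta+14\varepsilon.\tag{3}$$

The first three rows give this in the first case of the definition of $t$, and the last four rows give it in the second.

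If all edges are red, then $B=\varnothing$ and $R$ is also blue-sparse, so $p\le a+2\varepsilon$ by (i). Together with (P2), this gives (3) with $t=2-f(H_1)$.

Now (2) and (3) yield $(t+2)\gamma=2-(t+2)a\le14\varepsilon<2\gamma$, a contradiction. ∎

## 4. Cloning an edge into a forest

We begin with a version of the standard pruning argument for finding trees.

**Lemma 5.** *Let $T$ be a tree with sides $T_1,T_2$ and $2\le|T|\le h$, and let $0<\rho\le1$. Let $J$ be a bipartite graph with parts $X_1,X_2$ and minimum degree at least $8h/\rho$. Let $J'$ be a random subgraph containing each edge of $J$ with probability at least $\rho$, with no independence assumed. Then some copy of $T$ in $J$, with $T_i$ inside $X_i$ for $i=1,2$, lies in $J'$ with probability at least $(\rho/8)^h$.*

*Proof.* Prune $J'$: while some vertex $v$ has positive degree less than $\rho\deg_J(v)/4$, delete all edges at $v$. This deletes at most $\sum_v\rho\deg_J(v)/4=\rho|E(J)|/2$ edges. So the resulting graph $J''$ has at least $\rho|E(J)|/2$ edges in expectation.

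Independently of $J'$, embed $T$ in $J$ at random. Map one edge of $T$ to a uniformly random edge of $J$, respecting sides. Then add leaves one at a time, mapping each to a uniformly random unused neighbour of the image of its parent.

The first edge lies in $J''$ with probability at least $\rho/2$. Condition on $J''$ and on a partial embedding that lies in $J''$. The image $v$ of the next parent has at least $\rho\deg_J(v)/4-h\ge\rho\deg_J(v)/8$ unused neighbours in $J''$. So the next edge lies in $J''$ with probability at least $\rho/8$. Thus the random copy lies in $J'$ with probability at least $(\rho/8)^h$, and by averaging so does some fixed copy. ∎

Let $(F,S)$ be a forest partition of $H$, and let $G$ be a graph on $V$. For $s\in S$ and a pair $e=xy$ of vertices, put

$$
N_s(e)=\begin{cases}N_G(x)\cup N_G(y)&\text{if $s$ is one-sided,}\\ N_G(x)\cap N_G(y)&\text{otherwise.}\end{cases}
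$$

Define $N_{S'}(e)$ for a set $S'\subseteq S$ by the same rule. Then $N_{S'}(e)\subseteq N_s(e)$ for all $s\in S'$.

**Lemma 6.** *For $0<\theta<1$ there is $C=C(h,\theta)$ with the following property. Let $(F,S)$ be a forest partition of a graph $H$ with $|H|\le h$. Let $G$ and $\Gamma$ be graphs on $V$ with $\chi(\Gamma)>C$. Then there are an edge $e_0$ of $\Gamma$ and a set $Z$ with $\mu(Z)\le h\theta$ such that the following holds.*

*For all sets $P_s\subseteq N_s(e_0)\setminus Z$ with $\mu(P_s)\ge\theta$ $(s\in S)$, and every set $W$ of at most $2h$ vertices, there is an injection $V(H)\to V\setminus W$ that maps each $s\in S$ into $P_s$, the edges inside $F$ to edges of $\Gamma$, and all other edges to edges of $G$.*

The extremal choice below is inspired by the "boosters" of [7] and [1].

*Proof.* Put

$$\rho=(\theta/2)^h,\qquad\alpha=(\rho/8)^h,\qquad\beta=\alpha^h\theta,\qquad C=(21h/\rho)^{2(2h)^{h/\beta}}.$$

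For $E\subseteq E(\Gamma)$ let $\Lambda(E)=\log\chi(V,E)$. By (1), $\Lambda$ is subadditive.

**The extremal choice.** Call $Y\subseteq V$ *$s$-poor* for an edge $e$ if $|N_s(e)\cap Y|\le\theta|Y|$. A disjoint union of sets that are $s$-poor for $e$ is again $s$-poor for $e$. Choose $E\subseteq E(\Gamma)$ and sets $Z_s$ $(s\in S)$, with each $Z_s$ being $s$-poor for every edge of $E$, so as to maximise

$$\Lambda(E)\cdot(2h)^{\sum_s\mu(Z_s)/\beta}.$$

Comparison with the choice $E=E(\Gamma)$, $Z_s=\varnothing$ gives

$$\Lambda(E)\ge(2h)^{-h/\beta}\log\chi(\Gamma)>2\log(21h/\rho).\tag{4}$$

Maximality also gives the following.

> $(*)$ If $Y\cap Z_s=\varnothing$ and $\mu(Y)\ge\beta$, then the set $E'$ of edges of $E$ for which $Y$ is $s$-poor satisfies $\Lambda(E')\le\Lambda(E)/(2h)$.

Otherwise, replacing $E$ by $E'$ and $Z_s$ by $Z_s\cup Y$ would increase the maximised quantity.

Take any $e_0\in E$, and let $Z=\bigcup_s(N_s(e_0)\cap Z_s)$. Then $\mu(Z)\le h\theta$. Let $P_s$ and $W$ be as in the statement, and note that $P_s\cap Z_s=\varnothing$.

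**The embedding.** We embed the components of $H[F]$ in $\Gamma$ one at a time. At each stage let $Y_s$ be the set of vertices of $P_s$ that are adjacent in $G$ to the images of all embedded neighbours of $s$. We maintain that after $i$ components,

$$\mu(Y_s)\ge\alpha^i\theta\ge\beta\qquad\text{for all }s\in S.$$

Let $T$ be the next component. Delete from $E$ every edge for which some $Y_s$ is $s$-poor, and call the remaining graph $\Gamma_1$. By $(*)$, subadditivity and (4),

$$\chi(\Gamma_1)\ge\exp(\Lambda(E)/2)>21h/\rho.$$

For each $s$, the vertices with at most $\theta|Y_s|/2$ $G$-neighbours in $Y_s$ form an independent set of $\Gamma_1$, because $Y_s$ would be $s$-poor for an edge between two of them. Delete these at most $h$ independent sets, the set $W$, and the vertices already used. The remaining graph $\Gamma_2$ satisfies

$$\chi(\Gamma_2)>21h/\rho-4h\ge16h/\rho+1.$$

If $T$ is a single vertex, map it to any vertex of $\Gamma_2$. Each $Y_s$ keeps at least a fraction $\theta/2\ge\alpha$ of its elements.

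Otherwise let $T_1,T_2$ be the sides of $T$. The graph $\Gamma_2$ has a subgraph of minimum degree at least $16h/\rho$. A maximum cut of this subgraph is a bipartite graph $J$, with parts $X_1,X_2$, of minimum degree at least $8h/\rho$.

Choose $y_s\in Y_s$ uniformly and independently for $s\in S$. Put an edge $x_1x_2$ of $J$, where $x_i\in X_i$, into $J'$ if

$$y_sx_i\in E(G)\quad\text{for all $s$ and $i$ such that $s$ has a neighbour in }T_i.$$

For each $s$, this requirement holds with probability at least $\theta/2$. If $s$ has neighbours on at most one side of $T$, this follows from the definition of $\Gamma_2$. If it has neighbours on both sides, then $N_s(x_1x_2)$ is the common neighbourhood of $x_1$ and $x_2$, and it follows from the definition of $\Gamma_1$. So each edge of $J$ lies in $J'$ with probability at least $\rho$.

Embed $T$ as the copy given by Lemma 5. With probability at least $\alpha$ this copy lies in $J'$, and then every $y_s$ is adjacent to the images of all neighbours of $s$ in $T$. Hence each $Y_s$ again keeps at least a fraction $\alpha$ of its elements.

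When all of $F$ is embedded, $|Y_s|\ge\beta n\ge\beta C\ge3h$. So we can map the vertices $s\in S$ to distinct unused vertices of the sets $Y_s\setminus W$. ∎

## 5. Finding the edge

We use the usual convexity count of complete bipartite graphs. Let $U,U'\in V^h$ be independent uniformly random $h$-tuples. For every $D\subseteq V^2$,

$$
\Pr(U\times U'\subseteq D)\ge(|D|/n^2)^{h^2}.\tag{5}
$$

Indeed, let $u,v$ be independent uniformly random vertices. Two applications of Jensen's inequality give

$$\Pr(U\times U'\subseteq D)\ge\Pr(U\times\{v\}\subseteq D)^h\ge\Pr((u,v)\in D)^{h^2}.$$

Also, the $2h$ entries of $U$ and $U'$ are distinct except with probability at most $2h^2/n$.

**Lemma 7.** *Let $G$ and $\Gamma$ be graphs on $V$, where $G$ is $H$-free and $|H|\le h$. Suppose that one of the following holds:*

*(a) $H$ has a forest partition $(F,S)$, and $\mu(N_S(e))>\varepsilon$ for every edge $e$ of $\Gamma$;*

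*(b) $H$ has a pentagonal partition $(F,S_1,\dots,S_4)$, and $N_{S_1}(e)$ and $N_{S_4}(e)$ are linked in $G$ for every edge $e$ of $\Gamma$.*

*Suppose also that $\Gamma\subseteq G$ or that $F$ is independent. Then $\chi(\Gamma)$ is bounded.*

In (b), the notation refers to the forest partition $(F,S_1\cup S_4)$ of $H'=H[F\cup S_1\cup S_4]$.

*Proof.* Suppose that $\chi(\Gamma)$, and hence $n$, is large. By the last hypothesis, the injections given by Lemma 6 are embeddings into $G$.

(a) Lemma 6, with $\theta=\varepsilon/(h+1)$ and $P_s=N_S(e_0)\setminus Z$, embeds $H$ in $G$. This is a contradiction.

(b) Put $\sigma=\varepsilon^4/2$, and apply Lemma 6 to $H'$ with $\theta=\sigma^{h^2}/(2h)$. Let $A=N_{S_1}(e_0)\setminus Z$ and $A'=N_{S_4}(e_0)\setminus Z$. Since $\mu(Z)\le\sigma/2$, at least $\sigma n^4$ walks of length three go from $A$ to $A'$.

Choose $z,z'\in V$ and $U,U'\in V^h$ uniformly and independently. Consider the event that the entries of $U,U'$ are distinct and that $zuvz'$ is a walk from $A$ to $A'$ for all $u\in U$, $v\in U'$. Apply (5) for each fixed $(z,z')$, and then Jensen's inequality over $(z,z')$. This shows that the event has probability at least $\sigma^{h^2}-2h^2/n\ge\theta$.

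Fix $U,U'$ for which its conditional probability is at least $\theta$. They form a $K_{h,h}$. The set $P$ of common neighbours of $U$ in $A$ and the set $P'$ of common neighbours of $U'$ in $A'$ satisfy $\mu(P)\mu(P')\ge\theta$, so $\mu(P),\mu(P')\ge\theta$.

By Lemma 6 we can embed $H'$ outside $W=U\cup U'$, with $S_1$ in $P$ and $S_4$ in $P'$. Placing $S_2$ in $U$ and $S_3$ in $U'$ completes a copy of $H$, a contradiction. ∎

The last ingredient is in the spirit of weak regularity [3, 6]; compare also [5, Lemma 3.7]. We prove it directly.

**Lemma 8.** *Let $G$ be $K_{h,h,h}$-free. After removing a bounded number of vertices, we can partition $V$ into a bounded number of classes so that $N_G(x)\cup N_G(y)$ is sparse whenever $x$ and $y$, possibly equal, lie in the same class.*

*Proof.* Put $\zeta=\varepsilon^2/6$. We may assume $n\ge4h^2\zeta^{-h^2}$, since otherwise we remove all vertices. Let $M$ be the adjacency matrix of $G$, let $Q(g)=g^{\mathsf T}Mg$, and let $g_x$ be the indicator vector of $N_G(x)$.

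Remove the vertices $x$ with $Q(g_x)>\zeta n^2$. For each such $x$, (5) shows that random $U,U'$ form a $K_{h,h}$ inside $N_G(x)$ with probability at least $\zeta^{h^2}/2$. No $K_{h,h}$ lies in the neighbourhoods of $h$ vertices. So at most $2h\zeta^{-h^2}$ vertices are removed.

Let $w_i$ be an orthonormal basis of eigenvectors of $M$, with eigenvalues $\lambda_i$. Since $\sum_i\lambda_i^2\le n^2$, at most $\zeta^{-2}$ indices have $|\lambda_i|>\zeta n$. Divide $[-\sqrt n,\sqrt n]$ into $\lceil2\zeta^{-2}\rceil$ equal intervals. Classify the remaining vertices $x$ by the intervals containing $\langle g_x,w_i\rangle$ for these indices $i$.

If $x,y$ are in the same class and $g=g_x-g_y$, then

$$|Q(g)|\le\sum_i|\lambda_i|\langle g,w_i\rangle^2\le\zeta^{-2}\cdot n\cdot\zeta^4n+\zeta n\|g\|^2\le2\zeta n^2.$$

So the number of ordered adjacent pairs in $N_G(x)\cup N_G(y)$ is at most

$$Q(g_x+g_y)=2Q(g_x)+2Q(g_y)-Q(g)\le6\zeta n^2=\varepsilon^2n^2.\qquad∎$$

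*Proof of Proposition 3.* Both $G_r$ and $G_b$ are $K_{h,h,h}$-free. Apply Lemma 8 to each, and take the common refinement of the two partitions. Every vertex not removed is ordinary. As $n\ge\chi(G_r)$ is large, at most $\varepsilon n$ vertices are removed. Some class $X$ has $\chi(G_r[X])$ large, and every edge of $G_r[X]$ satisfies (P1).

The edges of $G_r[X]$ that violate any one of the other properties form a graph of bounded chromatic number:

- for (P2), apply Lemma 7(a) to $G_r$ and a partition of $H_1$ witnessing $f(H_1)$;
- for (P3), apply Lemma 7(b) to $G_r$ and a partition of $H_1$ witnessing $\operatorname{emb}(H_1)$;
- for (P4), apply Lemma 7(b) to $G_b$ and a pentagonal partition of $H_2$ with $F$ independent, in which $S_1$ and $S_4$ are automatically one-sided.

By (1), these three graphs do not cover $G_r[X]$. Any uncovered edge is as required. ∎

**The size of the bound.** In every use of Lemma 6, $\theta$ and $\beta$ are at least $\varepsilon^{O_h(1)}$, so $C\le\exp\exp(\varepsilon^{-O_h(1)})$. The bounds in Lemma 8 are at most $\exp(\varepsilon^{-O_h(1)})$. We only add and multiply a fixed number of such quantities. With $\varepsilon=\gamma/8$, and using (1) for the two colours, this gives the bound stated in the introduction.

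## 6. The lower bound

All the constructions use the following graph. Events on shift graphs of the kind below were studied by Trotter and Winkler [9]. The passage to large girth is Erdős's argument [2] applied in a blow-up; compare [8].

**Lemma 9.** *For all positive integers $h,c$ and all $\varepsilon>0$, there are a graph $\Gamma$ with $\chi(\Gamma)>c$ and girth greater than $h$, a finite nonempty set $\Omega$, and sets $L(x)\subseteq\Omega$ for $x\in V(\Gamma)$, such that*

- *$|L(x)|\ge(1/2-\varepsilon)|\Omega|$ for every $x$;*
- *$L(x)\cap L(y)=\varnothing$ whenever $x$ and $y$ are joined by a walk of odd length at most $h$.*

*Proof.* Take an even $k>\max\{2h,h/\varepsilon\}$. Let $J$ be the shift graph on the increasing $k$-tuples from $[N]$: for all $a_1<\dots<a_{k+1}$, join $(a_1,\dots,a_k)$ to $(a_2,\dots,a_{k+1})$. If $N$ is large, then by Ramsey's theorem every $c$-colouring of the $k$-subsets of $[N]$ has a monochromatic $(k+1)$-set. Hence $\chi(J)>c$.

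Let $\Omega$ be the set of all linear orders of $[N]$. The *peak* of a tuple under $\omega\in\Omega$ is its $\omega$-largest entry. Let $L(x)$ be the set of orders under which the peak of $x$ is in an even position $i$ with $h<i\le k-h$. Then $|L(x)|=(1/2-h/k)|\Omega|$.

Suppose that $\omega\in L(x)\cap L(y)$, and that a walk of length at most $h$ joins $x$ to $y$. Each step shifts positions by one, so the peak of $x$ stays in the tuple throughout the walk. Thus it is an entry of $y$. Likewise the peak of $y$ is an entry of $x$, so the two peaks are equal. This entry is in an even position at both ends, so the walk has even length.

It remains to obtain large girth. Replace each vertex of $J$ by a class of $m$ vertices, which inherit its set $L$. Keep each edge of this blow-up independently with probability $8c^2/m$. Both properties of the sets $L(x)$ persist.

As $m\to\infty$, the expected number of cycles of length at most $h$ stays below $\sum_{\ell\le h}(8c^2|J|)^\ell$. The probability that two sets of size at least $m/(2c)$ in adjacent classes have no edge between them is at most $|E(J)|\,4^m\exp(-2m)\to0$. So some outcome has no such pair of sets and has at most $m/2$ short cycles. Delete a vertex from each short cycle to obtain $\Gamma$.

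In any $c$-colouring of $\Gamma$, each class has a colour that appears at least $m/(2c)$ times. Since $\chi(J)>c$, two adjacent classes share such a colour, which gives a monochromatic edge. Hence $\chi(\Gamma)>c$. ∎

*Proof of the lower bound in Theorem 2.* Take $\Gamma,\Omega,L$ from Lemma 9, with $h=\max\{|H_1|,|H_2|\}$. We choose $r\in\{2,4,5\}$ and $j\in\{0,1,2\}$ below, always with $t=2r-2-j$. Let $m$ be a large even multiple of $|\Omega|$.

Start with a complete $r$-partite graph on classes $V_0,\dots,V_{r-1}$. The class $V_0$ consists of $V(\Gamma)$ and $(1-j/2)m$ further vertices. Each other class has $m$ vertices, labelled by the elements of $\Omega$ with all labels used equally often. Add the edges of $\Gamma$ in red.

To *halve* $V_i$ means to keep, for each $x\in V(\Gamma)$, only those edges from $x$ to $V_i$ whose other end has its label in $L(x)$.

Below, $H$ denotes any red subgraph of the final graph with at most $h$ vertices. By Lemma 9, its vertices in $V_0$ induce a forest, and its vertices in a halved class are one-sided with respect to this forest.

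**The value $t=8-\operatorname{emb}(H_1)$.** Here $\operatorname{emb}(H_1)\le2$ and $\operatorname{emb}(H_2)\le3$. Take $r=5$ and $j=\operatorname{emb}(H_1)$. Colour edges between cyclically consecutive classes red, and the other edges between classes blue. Halve $V_1$ if $j\ge1$, and also halve $V_4$ if $j=2$.

The five classes give a pentagonal partition of $H$ showing $H\hookrightarrow\mathcal Z_j$. So $\operatorname{emb}(H)>j$, and $H$ is not a copy of $H_1$. The blue graph is a blow-up of $C_5$, so it does not contain $H_2$.

**The value $t=6-f(H_1)$.** Take $r=4$ and $j=f(H_1)$. Colour the pairs $V_0V_1$ and $V_2V_3$ red and the other four pairs blue. If $j=1$, halve $V_1$. If $j=2$, delete all edges between $\Gamma$ and $V_1$.

The blue graph is bipartite, so it does not contain $H_2$. The sets $V_0\cup V_2$ and $V_1\cup V_3$ give a forest partition of $H$. If $j=1$ its independent part is one-sided, and if $j=2$ then $H$ is bipartite. In each case $H$ is not a copy of $H_1$.

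**The one-colour value $t=2-f(H_1)$.** Take $r=2$, and use the previous graph without $V_2$ and $V_3$.

In all cases the graph has red chromatic number greater than $c$, and its order is

$$n=(r-j/2)m+|\Gamma|=(t+2)m/2+|\Gamma|.$$

A vertex outside $\Gamma$ has at most $m+|\Gamma|$ non-neighbours. A vertex of $\Gamma$ has at most

$$|\Gamma|+(1-j/2)m+j(1/2+\varepsilon)m\le(1+2\varepsilon)m+|\Gamma|.$$

So, as $m\to\infty$, the minimum degree is at least $\left(\frac{t-4\varepsilon}{t+2}-o(1)\right)n$. Since $c$ and $\varepsilon$ are arbitrary, this proves the lower bound. ∎

This completes the proof of Theorem 2, and hence of Theorem 1.
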